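\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Zg}{\mathrm{Zg}}
\newcommand{\pp}{\mathrm{pp}}
\DeclareMathOperator{\Hom}{Hom}

\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.5\parindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Left and right Ziegler spectra need not be homeomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
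By Herzog's elementary duality, the left and the right Ziegler spectrum of a ring are isomorphic as locales. For a countable ring both spectra are sober, so the isomorphism matches their points up to topological indistinguishability. This raises the questions of whether every Ziegler spectrum is sober and whether the two spectra of a ring are always homeomorphic.

We answer both questions in the negative. We construct a ring of cardinality $\aleph_1$ whose left and right Ziegler spectra are not homeomorphic, even after indistinguishable points are identified. The proof excludes certain pairwise disjoint sequences, which forces a countability property on indecomposable pure-injective modules on one side only.

The same obstruction occurs over familiar rings. Over a field $k$, the Ziegler spectra of the $3$-Kronecker algebra, of $k[x,y,z]/(x,y,z)^2$ and of $k[x,y]$ are sober if and only if $k$ is countable. When $k$ is uncountable, each of these algebras has an indecomposable pure-injective module with no elementary dual.
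\end{abstract}

\maketitle

\section{Introduction}

To every ring $A$, Ziegler \cite{Ziegler} attached a topological space $\Zg_A$ whose points are the indecomposable pure-injective right $A$-modules. Its closed sets correspond to the definable subcategories of modules, and it has become a standard tool in the model theory of modules and in representation theory \cite{Krause,MTM,PSL}. Left modules give a second space ${}_A\Zg$.

At the level of open sets, the relation between these spaces is well understood. Starting from Prest's duality for pp-formulas \cite{PrestDuality}, Herzog \cite{Herzog} constructed an isomorphism between the frames of opens of $\Zg_A$ and ${}_A\Zg$, known as \emph{elementary duality}. Thus the two spectra define the same locale. One says that a point of one spectrum is an \emph{elementary dual} of a point of the other if their open neighbourhoods correspond under this isomorphism.

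At the level of points, less is known. Elementary duals exist when the spectra are \emph{sober}, by which we mean, as is usual in this subject, that every irreducible closed set is the closure of a (not necessarily unique) point. Herzog proved sobriety for countable rings, and over arbitrary rings he constructed duals for the points that he called reflexive \cite{Herzog}; see also \cite{Krause}. Sobriety was later established without any countability assumption for Pr\"ufer domains by Gregory \cite{Gregory}, and for serial rings by Gregory and Puninski \cite{GregoryPuninski}.

Two questions going back to Herzog's work have, to our knowledge, remained open (cf.\ \cite[Section~5.4]{PSL} and \cite{Gregory,GregoryPuninski}). Is the Ziegler spectrum of every ring sober? Are the left and right Ziegler spectra of a ring always homeomorphic, at least after identifying topologically indistinguishable points?

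We show that both answers are negative. Our main criterion, Corollary~\ref{main}, says that an algebra whose modules encode words over an uncountable alphabet has a left point with no elementary dual. Over an uncountable field this applies to the $3$-Kronecker algebra, to a commutative algebra of dimension four and to the polynomial ring in two variables (Corollary~\ref{cor.fd}). For instance, the Ziegler spectrum of $\mathbb{C}[x,y]$ is not sober. We then obtain a ring of cardinality $\aleph_1$ for which there is no homeomorphism at all between the two spectra, or between their $T_0$-quotients (Theorem~\ref{thm.nonhomeo}).

The method has a parallel in Arrieta's dual Kuratowski--Mr\'owka theorem \cite{Arrieta}. He shows that the projections along an overt locale preserve the property of being an intersection of opens exactly when the locale classifying pairwise disjoint sequences of its positive opens is degenerate, a constructive form of Stone's semi-irreducibility \cite{Stone}. We use no theorem of \cite{Arrieta}, but both arguments turn the failure of a projection to respect a large intersection into a pairwise disjoint sequence. A pp-formula defines a projection, and we ask whether an element stays in that projection when all but countably many of the available relations are replaced by zero. A failure produces a pairwise disjoint sequence of finite sets of relations, which we rule out. From \cite{Arrieta} we take the idea that a locale of sequences may be nondegenerate without having points. In our examples a generic point on the right would list the whole alphabet in one sequence, whereas on the left it is enough that finite pieces of such a sequence can be combined.

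The representation of words by linear relations comes from Gelfand and Ponomarev \cite{GP} and Ringel \cite{Ringel}. Playing an uncountable directed family against countable length is also a familiar way of obtaining prime rings that are not primitive; see \cite{ABR}.

Section~\ref{sect.prelim} collects the facts we need on pp-formulas, pure-injective modules and duality, and Section~\ref{sect.words} introduces word systems. In Section~\ref{sect.right} we exclude pairwise disjoint sequences and deduce that right points involve only countably many letters. In Section~\ref{sect.left} we construct a left point involving every letter. Section~\ref{sect.fd} applies the resulting criterion to finite-dimensional and finitely generated algebras, and Section~\ref{sect.nonhomeo} contains the ring with non-homeomorphic spectra.

All arguments take place in ZFC.

\section{Preliminaries}\label{sect.prelim}

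\subsection{Conventions}
Rings are associative and unital, and $k$ denotes a field. Modules are right modules unless stated otherwise, and the facts recalled in this section hold on both sides. For a module $M$ over a $k$-algebra, $M^*$ is the left module $\Hom_k(M,k)$. Finite sets count as countable. The only set-theoretic tool we need is the $\Delta$-system lemma.

\begin{lemma}[{\cite[Chapter~II, \S1]{Kunen}}]\label{delta}
For every family $(L_\xi)_{\xi<\omega_1}$ of finite sets there are an uncountable $\Xi\subseteq\omega_1$ and a finite set $R$ such that $L_\xi\cap L_\eta=R$ for all distinct $\xi,\eta\in\Xi$.
\end{lemma}

\subsection{Model theory of modules}
Our references are \cite{Ziegler,MTM,PSL}.

\subsubsection*{Formulas and pairs}
A \emph{pp-formula} $\varphi(x_1,\dots,x_n)$ over $A$ is a finite system of homogeneous $A$-linear equations in which some variables are existentially quantified. It defines a subgroup $\varphi(M)\subseteq M^n$ in each module $M$. These subgroups are preserved by homomorphisms, and they commute with direct sums and products. Those with $n=1$ form a lattice $\pp(M)$ under sum and intersection.

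Given pp-formulas $\varphi,\psi$ with the same free variables, the \emph{pair} $\varphi/\psi$ is \emph{closed} on $M$ if $\varphi(M)\subseteq\psi(M)$, and \emph{open} on $M$ otherwise. For a family $\mathcal M$ of modules, the \emph{definable subcategory} $\langle\mathcal M\rangle$ consists of the modules $N$ such that every pair which is open on $N$ is open on some member of $\mathcal M$.

\subsubsection*{The Ziegler spectrum}
The points of $\Zg_A$ are the isomorphism classes of nonzero indecomposable pure-injective modules. A basis of open sets is given by
\[
(\varphi/\psi):=\{N\in\Zg_A\mid \varphi/\psi\text{ is open on }N\}.
\]
Finite-dimensional modules over a $k$-algebra are pure-injective. If $B\to A$ is a surjective ring homomorphism, restriction of scalars identifies $\Zg_A$ with the closed subspace of $\Zg_B$ consisting of the points annihilated by the kernel.

\begin{proposition}[{\cite[Sections~3 and~4]{Ziegler}}]\label{basic}
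For modules over any ring:
\begin{enumerate}
\item\label{basic1} every point has a local endomorphism ring;
\item\label{basic2} if $\bar a,\bar b$ are tuples in a pure-injective module $N$ and every pp-formula satisfied by $\bar a$ is satisfied by $\bar b$, then some endomorphism of $N$ sends $\bar a$ to $\bar b$;
\item\label{basic3} a pair which is open on some module is open on some point.
\end{enumerate}
\end{proposition}

The next consequence is well known.

\begin{lemma}\label{link}
If $a$ and $b$ are nonzero elements of a point $N$, there is a pp-formula $\rho(x,y)$ with $(a,b)\in\rho(N)$ and $(a,0)\notin\rho(N)$.
\end{lemma}

\begin{proof}
Otherwise Proposition~\ref{basic}\,\ref{basic2} gives an endomorphism $\theta$ with $\theta(a)=a$ and $\theta(b)=0$. Neither $\theta$ nor $1-\theta$ is injective, contrary to Proposition~\ref{basic}\,\ref{basic1}.
\end{proof}

Points are constructed by means of Ziegler's criterion, which we use in the following form.

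\begin{lemma}[{\cite[Theorem~4.4]{Ziegler}}]\label{criterion}
Let $M$ be a module and $\FF$ a proper filter of $\pp(M)$. Suppose that for all $X_1,X_2\in\pp(M)\setminus\FF$ there is a $Y\in\FF$ with $(X_1\cap Y)+(X_2\cap Y)\notin\FF$. Then there are a point $E\in\langle M\rangle$ and an element $e\in E$ such that, for every pp-formula $\varphi(x)$,
\[
e\in\varphi(E)\iff\varphi(M)\in\FF.
\]
\end{lemma}

Indeed, by compactness the pp-type determined by $\FF$ is realised in a product of elementary extensions of $M$. The module $E$ is the hull of a realisation. It is a direct summand of the pure-injective envelope of this product, and the cited theorem says that it is indecomposable.

\subsection{Elementary duality}
For each $n$ there is an anti-isomorphism $D$ from the lattice of right pp-formulas in $n$ variables, taken up to equivalence, onto the corresponding lattice of left pp-formulas \cite{PrestDuality}. Over a $k$-algebra it can be computed by annihilators.

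\begin{lemma}[{\cite{ZHZ}; see \cite[Section~1.3]{PSL}}]\label{ann}
Let $M$ be a module over a $k$-algebra. Then $D\varphi(M^*)=\varphi(M)^\perp$ for every pp-formula $\varphi$, where $(M^*)^n$ is identified with $(M^n)^*$. In particular:
\begin{enumerate}
\item\label{ann1} $X\mapsto X^\perp$ is a lattice anti-isomorphism $\pp(M)\to\pp(M^*)$;
\item\label{ann2} $\varphi/\psi$ is open on $M$ if and only if $D\psi/D\varphi$ is open on $M^*$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Section~4]{Herzog}}]\label{herzog}
For every ring $A$, the assignment $(\varphi/\psi)\mapsto(D\psi/D\varphi)$ extends to an isomorphism $U\mapsto DU$ from the frame of opens of $\Zg_A$ to that of ${}_A\Zg$. If $A$ is countable, both spaces are sober.
\end{theorem}

A point $N\in\Zg_A$ is an \emph{elementary dual} of $E\in{}_A\Zg$ if, for every open $U\subseteq\Zg_A$, one has $N\in U$ exactly when $E\in DU$.

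\begin{lemma}\label{sober.dual}
If $\Zg_A$ is sober, then every point of ${}_A\Zg$ has an elementary dual.
\end{lemma}

\begin{proof}
Given $E\in{}_A\Zg$, the opens $U$ with $E\in DU$ form a completely prime filter. The complement of the union of the other opens is an irreducible closed set which meets exactly the members of this filter. A generic point of it is an elementary dual of $E$.
\end{proof}

\section{Words and linear relations}\label{sect.words}

We fix an infinite set $I$ of \emph{letters} and distinct letters $\mu_1,\mu_2,\ldots\in I$.

\subsection{Admissible words}
A \emph{word} is a finite, possibly empty, sequence of letters, and $u$ is a \emph{factor} of $v$ if $v=u'uu''$ for some words $u',u''$. Set
\[
\WW_1:=I,\qquad \WW_{n+1}:=\{u\mu_nv\mid u,v\in\WW_n\},\qquad \WW:=\bigcup_{n\geq1}\WW_n.
\]
The members of $\WW$ are called \emph{admissible}. Explicitly, $\WW_n$ consists of the words of length $2^n-1$ in which, for $r\geq1$, every position that is an odd multiple of $2^r$ carries the letter $\mu_r$. The letters in odd positions are arbitrary.

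\begin{lemma}\label{words}
Admissible words have the following properties:
\begin{enumerate}
\item\label{words1} any two admissible words are factors of a common admissible word;
\item\label{words2} if $R\subseteq I$ is finite, only finitely many words with letters in $R$ are factors of admissible words.
\end{enumerate}
\end{lemma}

\begin{proof}
A word $u\in\WW_n$ is a factor of $u\mu_nu\in\WW_{n+1}$. So in \ref{words1} we may assume that the two words $u,v$ lie in the same $\WW_n$, and take $u\mu_nv$. For \ref{words2}, choose $r$ with $\mu_r\notin R$. Every factor of length $2^{r+1}$ of an admissible word contains $\mu_r$.
\end{proof}

\subsection{Spaces with linear relations}
An \emph{$I$-space} is a $k$-vector space $V$ with a subspace $C_i(V)\subseteq V^2$ for each $i\in I$. A word $u=i_1\cdots i_n$ determines the $I$-space $V_u$ with basis $e_0,\dots,e_n$ and
\[
C_i(V_u):=\operatorname{span}\{(e_{j-1},e_j)\mid 1\leq j\leq n,\ i_j=i\}.
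\]
If $v=u'uu''$ and $u'$ has length $s$, the \emph{factor map} $V_u\to V_v$ given by $e_j\mapsto e_{j+s}$ sends each $C_i(V_u)$ into $C_i(V_v)$.

An \emph{$I$-formula} is obtained by existential quantification from a finite conjunction of homogeneous $k$-linear equations and conditions $C_i(y,z)$. We write $L(\varphi)$ for the finite set of letters occurring in $\varphi$. For $S\subseteq I$, let $\varphi_S$ be the $I$-formula obtained by replacing each condition $C_i(y,z)$ with $i\notin S$ by $y=0\wedge z=0$. The next lemma is immediate from the definitions.

\begin{lemma}\label{formulas}
Let $\varphi$ be an $I$-formula and let $V,V'$ be $I$-spaces.
\begin{enumerate}
\item\label{formulas1} If $S\subseteq S'$, then $\varphi_S(V)\subseteq\varphi_{S'}(V)\subseteq\varphi(V)$. Equality holds if $C_i(V)=0$ for all $i\notin S$.
\item\label{formulas2} A linear map $V\to V'$ sending $C_i(V)$ into $C_i(V')$ for every $i\in L(\varphi)$ sends $\varphi(V)$ into $\varphi(V')$.
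\item\label{formulas3} $\varphi(V\oplus V')=\varphi(V)\oplus\varphi(V')$.
\end{enumerate}
\end{lemma}

\subsection{Word systems}

\begin{definition}\label{def.system}
A \emph{word system} with alphabet $I$ over a $k$-algebra $A$ is a family $(M_u)_{u\in\WW}$ of $A$-modules, where $M_u$ contains $V_u$ as a $k$-subspace, such that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} there are pp-formulas $\upsilon(x)$ and $\gamma_i(x,y)$, $i\in I$, with $\upsilon(M_u)=V_u$ and $\gamma_i(M_u)=C_i(V_u)$ for all $u\in\WW$;
\item\label{S2} for every pp-formula $\rho(x,y)$ there is an $I$-formula $\varphi(x,y)$ with $\rho(M_u)\cap V_u^2=\varphi(V_u)$ for all $u\in\WW$;
\item\label{S3} for $u,v\in\WW$, every factor map $V_u\to V_v$ extends to a homomorphism $M_u\to M_v$.
\end{enumerate}
\end{definition}

Until the end of Section~\ref{sect.left} we fix a word system and write
\[
M:=\bigoplus_{u\in\WW}M_u,\qquad \DD:=\langle M\rangle=\langle M_u\mid u\in\WW\rangle.
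\]
Each $N\in\DD$ yields an $I$-space $V(N):=\upsilon(N)$ with relations $\gamma_i(N)$. By \ref{S1}, every $I$-formula translates into a pp-formula over $A$, and pairs closed on all the $M_u$ are closed on $N$. Hence an implication between $I$-formulas that holds in every $V_u$, $u\in\WW$, holds in $V(N)$. For the same reason, the equality in \ref{S2} holds with $N$ and $V(N)$ in place of $M_u$ and $V_u$.

For $i\in I$, put $\delta_i(x):=\exists y\,\gamma_i(x,y)$ and consider the open set
\[
O_i:=(\delta_i(x)\,/\,x=0)\subseteq\Zg_A.
\]
The pair defining $O_i$ is open on $M_u$ exactly when $i$ occurs in $u$. We think of $N\in O_i$ as saying that $N$ involves the letter $i$.

\section{Pairwise disjoint sequences and points on the right}\label{sect.right}

The first lemma says that the members of a pairwise disjoint sequence of sets of letters cannot all be needed by a single element.

\begin{lemma}\label{disjoint}
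Let $R\subseteq I$ be finite and let $\varphi^1,\varphi^2,\ldots$ be $I$-formulas in one free variable such that the sets $L(\varphi^n)\setminus R$ are pairwise disjoint. Then there are $1\leq n_0\leq m$ such that
\[
\varphi^1(V_u)\cap\dots\cap\varphi^m(V_u)\subseteq\varphi^{n_0}_R(V_u)\qquad\text{for all }u\in\WW.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of factors of admissible words with letters in $R$, including the empty word. By Lemma~\ref{words}\,\ref{words2}, the $I$-space $Y:=\bigoplus_{b\in\mathcal B}V_b$ is finite-dimensional. The subspaces
\[
\Theta_n:=\bigcap_{l\geq n}\varphi^l(Y)
\]
increase with $n$, so they take a constant value $\Theta$ from some $n_0$ onwards. Moreover, each of them is already the intersection of finitely many of its terms. We may therefore choose $n_0<n_1<n_2<n_3$ so that the three formulas
\[
\psi^t:=\bigwedge_{n_{t-1}\leq n<n_t}\varphi^n\qquad(t=1,2,3)
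\]
all satisfy $\psi^t(Y)=\Theta$. Now $\Theta\subseteq\varphi^{n_0}(Y)=\varphi^{n_0}_R(Y)$ by Lemma~\ref{formulas}\,\ref{formulas1}, so Lemma~\ref{formulas}\,\ref{formulas3} gives
\begin{equation}\label{blocks}
\psi^t(V_b)\subseteq\varphi^{n_0}_R(V_b)\qquad\text{for }b\in\mathcal B\text{ and }t=1,2,3.
\end{equation}
By the disjointness hypothesis, a letter outside $R$ occurs in at most one of $\psi^1,\psi^2,\psi^3$.

Put $m:=n_3$, let $u\in\WW$, and let $a\in V_u$ satisfy $\varphi^1,\dots,\varphi^m$. Cutting $u$ at the letters outside $R$, write
\[
u=b_0\,i_1\,b_1\cdots i_s\,b_s\qquad\text{with }b_j\in\mathcal B\text{ and }i_j\notin R.
\]
The factor maps identify the vector space $V_u$ with $V_{b_0}\oplus\dots\oplus V_{b_s}$. Denote the projections by $\pi_j$.

Fix $j$. At most two of the displayed letters are adjacent to $b_j$, so there is a $t$ such that neither of them occurs in $\psi^t$. For $i\in L(\psi^t)$, each spanning pair $(e_{l-1},e_l)$ of $C_i(V_u)$ then either is a spanning pair of $C_i(V_{b_j})$ or is sent to $(0,0)$ by $\pi_j$. By Lemma~\ref{formulas}\,\ref{formulas2}, applied to $\pi_j$ and to the factor map, together with \eqref{blocks},
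\[
\pi_j(a)\in\psi^t(V_{b_j})\subseteq\varphi^{n_0}_R(V_{b_j})\subseteq\varphi^{n_0}_R(V_u).
\]
Summing over $j$ yields $a\in\varphi^{n_0}_R(V_u)$.
\end{proof}

\begin{lemma}\label{support}
Let $N\in\DD$ and $a\in V(N)$. There is a countable $S\subseteq I$ such that, whenever $a$ satisfies an $I$-formula $\varphi(x)$ in $V(N)$, it also satisfies $\varphi_S(x)$.
\end{lemma}

\begin{proof}
Suppose not. By recursion on $\xi<\omega_1$, choose an $I$-formula $\varphi^\xi$ such that $a$ satisfies $\varphi^\xi$ but not $\varphi^\xi_{S_\xi}$, where $S_\xi$ is the countable set $\bigcup_{\eta<\xi}L(\varphi^\eta)$. By Lemma~\ref{delta} there are ordinals $\xi_0<\xi_1<\cdots$ and a finite set $R$ with
\[
L(\varphi^{\xi_n})\cap L(\varphi^{\xi_l})=R\qquad\text{for }n\neq l.
\]
For $n\geq1$ we have $R\subseteq L(\varphi^{\xi_0})\subseteq S_{\xi_n}$. By Lemma~\ref{formulas}\,\ref{formulas1}, $a$ therefore satisfies none of the formulas $\varphi^{\xi_n}_R$ with $n\geq1$.

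On the other hand, Lemma~\ref{disjoint} applies to the sequence $(\varphi^{\xi_n})_{n\geq1}$. Its conclusion is an implication between two $I$-formulas, so it holds in $V(N)$. Hence $a$ satisfies $\varphi^{\xi_n}_R$ for some $n\geq1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm.right}
A point $N\in\Zg_A$ belonging to $\DD$ lies in $O_i$ for only countably many $i\in I$.
\end{theorem}

\begin{proof}
If $V(N)=0$, then $N$ lies in no $O_i$. Otherwise choose a nonzero $a\in V(N)$ and let $S$ be as in Lemma~\ref{support}. Suppose that $N\in O_i$ for some $i\notin S$, and take $(b,c)\in\gamma_i(N)$ with $b\neq0$. By Lemma~\ref{link} and \ref{S2}, there is an $I$-formula $\rho(x,y)$ which is satisfied by $(a,b)$ but not by $(a,0)$. Then $a$ satisfies
\[
\varphi(x):=\exists y\,\exists z\,\bigl(C_i(y,z)\wedge\rho(x,y)\bigr),
\]
and hence $\varphi_S(x)$. Since $i\notin S$, the formula $\varphi_S(x)$ is equivalent to $\rho_S(x,0)$, which implies $\rho(x,0)$. This contradicts the choice of $\rho$.
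\end{proof}

\section{Points on the left}\label{sect.left}

Let $V:=V(M)=\bigoplus_{u\in\WW}V_u$, and let $\sigma\colon V\to k$ be the linear form taking the value $1$ on every basis vector $e_j$ of every $V_u$. Factor maps preserve $\sigma$, and
\begin{equation}\label{invariant}
\sigma(y)=\sigma(z)\qquad\text{for all }i\in I\text{ and }(y,z)\in C_i(V).
\end{equation}
Call $X\in\pp(M)$ \emph{null} if $\sigma(X\cap V)=0$. A member of $\pp(M)$ contained in a null one is null, and the null members contained in $V$ form an ideal $\JJ_0$ of the lattice $\pp(M)$.

\begin{lemma}\label{amalgam}
If $X_1,X_2\in\pp(M)$ are not null, there is a $Z\in\JJ_0$ such that $(X_1+Z)\cap(X_2+Z)$ is not null.
\end{lemma}

\begin{proof}
Since pp-formulas commute with direct sums, for $r=1,2$ there are $u_r\in\WW$ and $a_r\in X_r\cap V_{u_r}$ with $\sigma(a_r)=1$. By Lemma~\ref{words}\,\ref{words1}, both words are factors of an admissible word $u=i_1\cdots i_n$. By \ref{S3}, the image of $a_r$ under the corresponding factor map still lies in $X_r$. So we may assume that $u_1=u_2=u$.

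Write $a_1-a_2=\sum_{j=0}^nc_je_j$, so that $\sum_jc_j=0$. Let $Z\in\pp(M)$ be the subspace of $V$ defined by the $I$-formula
\[
\exists y_0\cdots\exists y_n\,\Bigl(x=\sum_{j=0}^nc_jy_j\ \wedge\ \bigwedge_{j=1}^nC_{i_j}(y_{j-1},y_j)\Bigr).
\]
By \eqref{invariant}, any witnesses satisfy $\sigma(y_0)=\dots=\sigma(y_n)$, whence $Z\in\JJ_0$. Taking $y_j=e_j$ shows that $a_1-a_2\in Z$. Thus $a_1\in X_1\cap(X_2+Z)\cap V$, and $\sigma(a_1)=1$.
\end{proof}

\begin{theorem}\label{thm.left}
There is a point $E\in{}_A\Zg$ which belongs to $\langle M^*\rangle$ and lies in $DO_i$ for every $i\in I$.
\end{theorem}

\begin{proof}
By Zorn's lemma, $\JJ_0$ is contained in an ideal $\JJ$ of $\pp(M)$ that is maximal among the ideals consisting of null subspaces. It is proper because $M$ is not null.

Let $X_1,X_2\in\pp(M)\setminus\JJ$. By maximality, for $r=1,2$ there is a $Y_r\in\JJ$ such that $X_r+Y_r$ is not null. Let $Z\in\JJ_0$ be given by Lemma~\ref{amalgam} for these two subspaces, and put $Y:=Y_1+Y_2+Z\in\JJ$. Then $(X_1+Y)\cap(X_2+Y)$ is not null, so it does not belong to $\JJ$.

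By Lemma~\ref{ann}\,\ref{ann1}, this says that $\FF:=\{X^\perp\mid X\in\JJ\}$ is a proper filter of $\pp(M^*)$ satisfying the hypothesis of Lemma~\ref{criterion}. We obtain a point $E\in\langle M^*\rangle$ and an element $e\in E$ such that
\[
e\in D\varphi(E)\iff\varphi(M)\in\JJ
\]
for every right pp-formula $\varphi(x)$. For each $i\in I$, the subspace $\delta_i(M)$ contains the vector $e_0$ belonging to the one-letter word $i$, so it is not null. Hence $e\notin D\delta_i(E)$. As $D(x=0)$ is the formula $x=x$, we conclude that $E\in(x=x\,/\,D\delta_i)=DO_i$.
\end{proof}

Theorems~\ref{thm.right} and~\ref{thm.left} together give our main criterion.

\begin{corollary}\label{main}
If a $k$-algebra $A$ has a word system with an uncountable alphabet, then some point of ${}_A\Zg$ has no elementary dual, and $\Zg_A$ is not sober.
\end{corollary}

\begin{proof}
Let $E$ be as in Theorem~\ref{thm.left} and suppose that $N$ is an elementary dual of $E$. If $\varphi/\psi$ is open on $N$, then $D\psi/D\varphi$ is open on $E$, hence on $M^*$, and so $\varphi/\psi$ is open on $M$ by Lemma~\ref{ann}\,\ref{ann2}. Thus $N\in\DD$. But $N\in O_i$ for every $i\in I$, contrary to Theorem~\ref{thm.right}. The last assertion follows from Lemma~\ref{sober.dual}.
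\end{proof}

\begin{remark}
The locale classifying surjections $\N\to I$ is nondegenerate, but it has no points when $I$ is uncountable (cf.\ \cite[Section~C1.2]{Elephant}). By Theorem~\ref{thm.right}, a dual of $E$ would provide a point of this locale. The construction of $E$ needs only the extension property of finite words in Lemma~\ref{words}\,\ref{words1}, which, like the nondegeneracy of the locale, does not depend on the size of $I$.
\end{remark}

\section{The finite-dimensional case}\label{sect.fd}

Let $K_3$ be the path algebra over $k$ of the quiver with two vertices and three parallel arrows. We construct word systems over
\begin{equation}\label{three}
K_3,\qquad k[x,y,z]/(x,y,z)^2\qquad\text{and}\qquad k[x,y]/(x,y)^3.
\end{equation}
The letters will be eigenvalues of a linear operator. Accordingly, up to Proposition~\ref{prop.fd} we assume that $k$ is infinite and take $I=k$.

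Given $u=\lambda_1\cdots\lambda_n\in\WW$, let $P_j$ be a vector space with basis $p_{j,1},p_{j,2},\ldots$, and put
\[
W_u:=P_1\oplus\dots\oplus P_n\oplus\Hom_k(k(t),V_u^2).
\]
Define linear maps $T\colon W_u\to W_u$ and $h=(f,g)\colon W_u\to V_u^2$ by
\begin{align*}
(T-\lambda_j)p_{j,1}&=0, & h(p_{j,1})&=(e_{j-1},e_j),\\
(T-\lambda_j)p_{j,r+1}&=p_{j,r}, & h(p_{j,r+1})&=0,\\
(T\xi)(s)&=\xi(ts), & h(\xi)&=\xi(1),
\end{align*}
for $r\geq1$, $s\in k(t)$ and $\xi\in\Hom_k(k(t),V_u^2)$.

\begin{lemma}\label{cyclic}
For $m\geq1$ and $\lambda\in k$:
\begin{enumerate}
\item\label{cyclic1} the map $w\mapsto(h(T^rw))_{0\leq r<m}$ sends $W_u$ onto $(V_u^2)^m$;
\item\label{cyclic2} the map $w\mapsto(h((T-\lambda)^rw))_{0\leq r<m}$ sends $\ker(T-\lambda)^m$ onto $C_\lambda(V_u)^m$;
\item\label{cyclic3} $\ker q(T)^m=0$ for every irreducible $q\in k[t]$ of degree greater than $1$.
\end{enumerate}
\end{lemma}

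\begin{proof}
We have $h(T^r\xi)=\xi(t^r)$, and the powers of $t$ are linearly independent, which proves \ref{cyclic1}. For a nonzero $q\in k[t]$, the operator $q(T)$ is bijective on $\Hom_k(k(t),V_u^2)$, and it is bijective on $P_j$ unless $q(\lambda_j)=0$. This proves \ref{cyclic3}. It also shows that $\ker(T-\lambda)^m$ consists of the sums $w=\sum c_{j,r}p_{j,r}$ taken over $\lambda_j=\lambda$ and $1\leq r\leq m$. For such a sum and $0\leq r<m$,
\[
h((T-\lambda)^rw)=\sum_{\lambda_j=\lambda}c_{j,r+1}(e_{j-1},e_j),
\]
and \ref{cyclic2} follows.
\end{proof}

\begin{lemma}\label{eliminate}
Consider a finite system of homogeneous equations built from addition, scalars, $T$, $f$ and $g$, in which each unknown ranges over $W_u$ or over $V_u$. The projection of its solution set onto any tuple of unknowns of the second kind is defined in $V_u$ by an $I$-formula that does not depend on $u$.
\end{lemma}

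\begin{proof}
Let $w_1,\dots,w_d$ be the unknowns ranging over $W_u$. No operation leads from $V_u$ to $W_u$, so the equations with values in $W_u$ involve only these unknowns. Their solutions correspond to the $k[t]$-linear maps $Q\to W_u$, where $t$ acts as $T$ and $Q$ is the $k[t]$-module presented by the equations.

Decompose $Q$ into copies of $k[t]$ and of modules $k[t]/(q^m)$ with $q$ monic and irreducible. This expresses $w_1,\dots,w_d$ as $k[t]$-linear combinations of new unknowns $w$, each of which is either unconstrained or subject to a single equation $q(T)^mw=0$. The substitution does not depend on $u$.

In the equations with values in $V_u$, each new unknown $w$ occurs only through finitely many of the pairs $h(T^rw)$. We remove it as follows. If $w$ is unconstrained, Lemma~\ref{cyclic}\,\ref{cyclic1} allows us to replace these pairs by fresh pairs of unknowns ranging over $V_u$. If $q=t-\lambda$, every $h(T^rw)$ is a fixed linear combination of the pairs $h((T-\lambda)^sw)$ with $0\leq s<m$. By Lemma~\ref{cyclic}\,\ref{cyclic2}, the latter may be replaced by fresh pairs subject to $C_\lambda$. In the remaining case $w=0$ by Lemma~\ref{cyclic}\,\ref{cyclic3}. Quantifying the unknowns outside the given tuple yields the required $I$-formula.
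\end{proof}

\begin{proposition}\label{prop.fd}
Each algebra in \eqref{three} has a word system with alphabet $k$.
\end{proposition}

\begin{proof}
Put $Y_u:=W_u\oplus V_u$ and define $\alpha_1,\alpha_2,\alpha_3\colon W_u\to Y_u$ by
\[
\alpha_1w=(w,0),\qquad\alpha_2w=(Tw,fw),\qquad\alpha_3w=(0,gw).
\]
For the first two algebras let $M_u:=W_u\oplus Y_u$. The three arrows, respectively the three variables, are denoted by $a_1,a_2,a_3$ and act by $(w,p)a_l=(0,\alpha_lw)$. For $K_3$ the vertices act as the two projections.

For the third algebra let $M_u:=W_u\oplus Y_u^3$, with
\[
(w,p,q,r)x=(0,\alpha_1w,\alpha_2w,p),\qquad(w,p,q,r)y=(0,\alpha_2w,\alpha_3w,q).
\]
These operators commute, and any product of three of them is zero. The elements $a_1:=x^2$, $a_2:=xy$ and $a_3:=y^2$ act by $(w,p,q,r)a_l=(0,0,0,\alpha_lw)$.

In all cases, regard $V_u$ as a subspace of the last copy of $Y_u$. The map $g$ is onto by Lemma~\ref{cyclic}\,\ref{cyclic1}, so $V_u=M_ua_3$. Since $(\alpha_2-\lambda\alpha_1)w=((T-\lambda)w,fw)$, Lemma~\ref{cyclic}\,\ref{cyclic2} with $m=1$ gives
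\[
C_\lambda(V_u)=\bigl\{\bigl(v(a_2-\lambda a_1),\,va_3\bigr)\bigm| v\in M_u,\ v(a_2-\lambda a_1)\in V_u\bigr\}.
\]
This proves \ref{S1}.

The space $M_u$ is a finite direct sum of copies of $W_u$ and $V_u$. Each element of the algebra acts on it by a matrix whose entries are built from scalars, $T$, $f$ and $g$, independently of $u$. Writing a pp-formula in components, we deduce \ref{S2} from Lemma~\ref{eliminate}.

Finally, let $\iota\colon V_u\to V_v$ be the factor map $e_j\mapsto e_{j+s}$. Define $W_u\to W_v$ by $p_{j,r}\mapsto p_{j+s,r}$ and $\xi\mapsto(\iota\times\iota)\circ\xi$. Together these maps commute with $T$, $f$ and $g$, so applying them componentwise proves \ref{S3}.
\end{proof}

The next lemma rests on the known fact that restriction along a ring epimorphism loses no definable structure \cite{PrestEpi}.

\begin{lemma}\label{transfer}
Suppose that $A$ has a word system with alphabet $I$. Then so does every full matrix algebra over $A$, and so does every $k$-algebra $B$ with a $k$-linear ring epimorphism $B\to A$.
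\end{lemma}

\begin{proof}
For the algebra of $n\times n$ matrices, take the modules $M_u^n$ with $V_u$ in the first coordinate. Written in coordinates, pp-formulas in $m$ variables over the matrix algebra are equivalent to pp-formulas in $mn$ variables over $A$, and conversely. Hence \ref{S1}--\ref{S3} persist.

For $B$, restrict scalars. It suffices to show that each pp-formula over $A$ is equivalent, on $A$-modules, to one over $B$. By the zigzag description of ring epimorphisms \cite{Isbell}, every $a\in A$ has the form $PHQ$, where $P$ is a row and $Q$ a column over $A$, and the matrices $H$, $PH$ and $HQ$ have entries in the image of $B$. On an $A$-module, $y=xa$ is then equivalent to
\[
\exists\bar z\,\bigl(\bar zH=x(PH)\ \wedge\ y=\bar z(HQ)\bigr).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor.fd}
Let $k$ be any field, and let $A$ be a finitely generated $k$-algebra with a $k$-linear ring epimorphism to a full matrix algebra over one of the algebras in \eqref{three}. The following conditions are equivalent:
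\begin{enumerate}
\item\label{fd1} $k$ is countable;
\item\label{fd2} $\Zg_A$ is sober;
\item\label{fd3} every point of ${}_A\Zg$ has an elementary dual.
\end{enumerate}
\end{corollary}

\begin{proof}
If $k$ is countable then so is $A$, and \ref{fd2} holds by Theorem~\ref{herzog}. Lemma~\ref{sober.dual} shows that \ref{fd2} implies \ref{fd3}. If $k$ is uncountable, then \ref{fd3} fails by Proposition~\ref{prop.fd}, Lemma~\ref{transfer} and Corollary~\ref{main}.
\end{proof}

\begin{remark}
Besides the algebras in \eqref{three}, the corollary covers $k[x,y]$ and $k\langle x,y\rangle$. It also shows that the coordinate ring of a complex affine variety of dimension at least two never has a sober Ziegler spectrum. Indeed, a smooth point on a component of dimension at least two gives a surjection onto $\mathbb C[x,y]/(x,y)^3$.
\end{remark}

\section{A ring with non-homeomorphic spectra}\label{sect.nonhomeo}

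The algebras in \eqref{three} are isomorphic to their opposites. Their two spectra are therefore homeomorphic, even when no homeomorphism induces elementary duality. To exclude all homeomorphisms, we enlarge an algebra so that the points in $\DD$ can be recognised from the topology alone.

Let $k$ be any field, let $I$ be uncountable, and let $F$ be the free $k$-algebra on generators $p$ and $f_i,g_i$ ($i\in I$). For $u=i_1\cdots i_n\in\WW$, let $M_u$ have basis $e_0,\dots,e_n,d_1,\dots,d_n$, with action
\[
e_jp=e_j,\qquad d_jf_{i_j}=e_{j-1},\qquad d_jg_{i_j}=e_j,
\]
all other products of a basis vector and a generator being zero.

\begin{lemma}\label{free.system}
The modules $M_u$ form a word system over $F$.
\end{lemma}

\begin{proof}
For \ref{S1}, let $\upsilon(x)$ be $x=xp$ and let $\gamma_i(x,y)$ be $\exists w\,(x=wf_i\wedge y=wg_i)$. For \ref{S3}, shift the vectors $d_j$ along with the vectors $e_j$.

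For \ref{S2}, let $R$ be the finite set of letters $i$ such that $f_i$ or $g_i$ occurs in a given pp-formula $\rho$. Decompose
\[
M_u=V_u\oplus\bigoplus_{i\in R}W_i\oplus W',
\]
where $W_i$ is spanned by the $d_j$ with $i_j=i$, and $W'$ by the remaining $d_j$. The map $w\mapsto(wf_i,wg_i)$ identifies $W_i$ with $C_i(V_u)$. An element of $M_u$ is thus a tuple $(v,(y_i,z_i)_{i\in R},w')$ with $(y_i,z_i)\in C_i(V_u)$. For $i\in R$, the generators $p$, $f_i$ and $g_i$ send it to the elements $v$, $y_i$ and $z_i$ of $V_u$ respectively.

Consequently the equations of $\rho$ split into $k$-linear equations among components in $V_u$ and homogeneous equations among components in $W'$. When the free variables lie in $V_u$, the latter are solved by setting all components in $W'$ equal to zero. What remains is an $I$-formula independent of $u$.
\end{proof}

\begin{lemma}\label{countable.words}
For every point $N\in\Zg_F$ belonging to $\langle M_u\mid u\in\WW\rangle$, there is a countable $\UU\subseteq\WW$ with $N\in\langle M_u\mid u\in\UU\rangle$.
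\end{lemma}

\begin{proof}
By Theorem~\ref{thm.right} there is a countable $S\subseteq I$, which we may take to contain all the $\mu_r$, such that $Nf_i=0$ for $i\notin S$. In every $M_u$, and hence in $N$, the equation $xf_i=0$ implies $xg_i=0$. So $Ng_i=0$ for $i\notin S$ as well. Let $\UU$ be the set of admissible words with letters in $S$.

Suppose that $\varphi/\psi$ is open on $N$. Let $\varphi'/\psi'$ be the result of substituting $0$ for $f_i$ and $g_i$ whenever $i\notin S$. This pair is open on $N$, and therefore on some $M_u$ with $u\in\WW$. Choose $l\in S$ such that neither $f_l$ nor $g_l$ occurs in $\varphi'/\psi'$, and let $u'$ be obtained from $u$ by replacing every letter outside $S$ by $l$. Only odd positions change, so $u'\in\UU$. Each generator occurring in $\varphi'/\psi'$ acts by the same matrix on $M_u$ and on $M_{u'}$, so $\varphi'/\psi'$ is open on $M_{u'}$. On this module it agrees with $\varphi/\psi$.
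\end{proof}

For $t=(u,n)\in\WW\times\N$, let $\Lambda_t$ be the matrix algebra of all $k$-linear endomorphisms of $M_u$, written on the right, and let $\theta_t\colon F\to\Lambda_t$ be the action of $F$. Define
\[
\Lambda:=\Bigl\{(r,(s_t)_t)\in F\times\prod_t\Lambda_t\Bigm| s_t=\theta_t(r)\text{ for all but finitely many }t\Bigr\}.
\]
The projection $\Lambda\to F$ is split by $r\mapsto(r,(\theta_t(r))_t)$. We use the projection to regard $F$-modules as $\Lambda$-modules, and the splitting to regard pairs over $F$ as pairs over $\Lambda$. Write $M_t$ for the space $M_u$ with $\Lambda$ acting through $\Lambda_t$.

\begin{lemma}\label{isolated}
The space $\Zg_\Lambda$ has the following properties:
\begin{enumerate}
\item\label{isolated1} its points are the modules $M_t$ and the points of $\Zg_F$;
\item\label{isolated2} its isolated points, and those of its $T_0$-quotient, are exactly the $M_t$;
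\item\label{isolated3} for $\UU\subseteq\WW$, a point $N\in\Zg_F$ is in the closure of $\{M_t\mid t\in\UU\times\N\}$ if and only if $N\in\langle M_u\mid u\in\UU\rangle$ as an $F$-module.
\end{enumerate}
The same holds for ${}_\Lambda\Zg$, with ${}_F\Zg$, $M_t^*$ and $M_u^*$ in place of $\Zg_F$, $M_t$ and $M_u$.
\end{lemma}

\begin{proof}
\ref{isolated1} The identity $\varepsilon_t$ of $\Lambda_t$ is a central idempotent of $\Lambda$, so it acts as $0$ or as $1$ on an indecomposable module. If some $\varepsilon_t$ acts as $1$, the module is the unique indecomposable $\Lambda_t$-module $M_t$. Otherwise it is annihilated by $\bigoplus_t\Lambda_t$, which is the kernel of $\Lambda\to F$.

\ref{isolated2} The open set $(x\varepsilon_t=x\,/\,x=0)$ is $\{M_t\}$. It remains to see that every nonempty basic open $(\varphi/\psi)$ of the subspace $\Zg_F$ contains two topologically distinguishable points. The pair is defined over the subalgebra $F_0$ generated by finitely many of the free generators, and by Proposition~\ref{basic}\,\ref{basic3} it is open on a point of $\Zg_{F_0}$. Restrict this point along the two retractions $F\to F_0$ that send all the other generators to $0$ and to $1$ respectively. Both resulting points lie in $(\varphi/\psi)$. If $z$ is one of the other generators, exactly one of them lies in $(xz=0\,/\,x=0)$.

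\ref{isolated3} The forward implication holds because pairs over $F$ are pairs over $\Lambda$. Conversely, let $N\in\langle M_u\mid u\in\UU\rangle$ and consider a pair over $\Lambda$ which is open on $N$. Its image under $\Lambda\to F$ is open on $N$, and hence on $M_u$ for some $u\in\UU$. The pair has finitely many coefficients, and each of them acts on all but finitely many $M_t$ as its image in $F$ does. So the pair is open on $M_{(u,n)}$ for large $n$.

The proofs for left modules are identical, since $M_t^*$ is the unique indecomposable left $\Lambda_t$-module.
\end{proof}

\begin{theorem}\label{thm.nonhomeo}
The spaces $\Zg_\Lambda$ and ${}_\Lambda\Zg$ are not homeomorphic, and neither are their $T_0$-quotients. For $k$ countable and $|I|=\aleph_1$, the ring $\Lambda$ has cardinality $\aleph_1$.
\end{theorem}

\begin{proof}
Consider the following topological property: every point in the closure of the set of isolated points lies in the closure of a countable set of isolated points. By Lemmas~\ref{isolated} and~\ref{countable.words}, the space $\Zg_\Lambda$ has this property.

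Now let $E\in{}_F\Zg$ be the point given by Theorem~\ref{thm.left} for the word system of Lemma~\ref{free.system}. Since $M^*=\prod_uM_u^*$, we have $E\in\langle M_u^*\mid u\in\WW\rangle$. By Lemma~\ref{isolated}, $E$ is in the closure of the set of isolated points of ${}_\Lambda\Zg$. Given countably many isolated points $M_{(u,n)}^*$, choose a letter $i$ occurring in none of the corresponding words $u$. The pair $x=x\,/\,D\delta_i$ is open on $E$, and by Lemma~\ref{ann}\,\ref{ann2} it is closed on each of these points. So $E$ is not in their closure, and ${}_\Lambda\Zg$ does not have the property.

By Lemma~\ref{isolated}\,\ref{isolated2}, the same property distinguishes the $T_0$-quotients. Finally, as a vector space $\Lambda$ is $F\oplus\bigoplus_t\Lambda_t$, which has dimension $|I|$.
\end{proof}

\begin{remark}
By Theorem~\ref{herzog}, the $T_0$-quotients of the two spectra of a countable ring are homeomorphic. The cardinality $\aleph_1$ in Theorem~\ref{thm.nonhomeo} is therefore the least possible.
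\end{remark}

\noindent\textbf{Declaration of AI use.}
The results and the text of this paper were produced by an AI system.

\end{document}
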